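\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Dirichlet problem on Nc-f domains]{A continuity method for prescribed mean curvature graphs over Nc-f domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 35J93, 35J25}

\begin{abstract}
In this paper we give a short proof of H.~Zhou's theorem on the Dirichlet problem for prescribed mean curvature (PMC) graphs over Nc-f domains, in every dimension $n\ge2$. We show that the Nc-f property is an a priori height estimate: a very tall graph has a horizontal slab whose projection has small volume, and two integrations by parts on such slabs produce a set with PMC boundary. The theorem then follows from the continuity method. No regularized equation, Perron method or curvature estimate is needed, and one hypothesis of the original theorem is removed.
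\end{abstract}
\maketitle

\section{Introduction}

In this paper we consider graphs of prescribed mean curvature (PMC) over a bounded $C^2$ domain $\Omega$ of an $n$-dimensional Riemannian manifold $N$. With $\omega=\sqrt{1+|Du|^2}$, the problem is
\begin{equation}\label{eq:DP}
\left\{
\begin{aligned}
-\dv\Big(\frac{Du}{\omega}\Big)-F\Big(x,-\frac{Du}{\omega},\frac1\omega\Big)
+\phi\Big(x,u,-\frac{Du}{\omega},\frac1\omega\Big)\frac1\omega&=0&&\text{in }\Omega,\\
u&=\psi&&\text{on }\p\Omega.
\end{aligned}\right.
\end{equation}
Constant mean curvature graphs, translating solitons and Jang graphs are examples. Where the graph is nearly vertical, its mean curvature is governed by $f(x,\xi):=F(x,\xi,0)$.

Since the work of Jenkins--Serrin \cite{JS} and Serrin \cite{Ser}, the usual assumption on the boundary has been
\begin{equation}\label{eq:serrin}
H_{\p\Omega}(x)\ge\max\{f(x,\gamma),-f(x,-\gamma)\}\qquad\text{for }x\in\p\Omega,
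\end{equation}
where $\gamma$ is the outward unit normal and $H_{\p\Omega}=\dv\gamma$. It controls the slope of a bounded solution along $\p\Omega$, but it does not bound the solution. For that one commonly adds a smallness or Ricci curvature assumption, as in Bergner \cite{Ber} and Spruck \cite{Spr}.

Zhou \cite{Zh} proposed a geometric condition instead. For $2\le n\le7$, he calls $\Omega$ an \emph{Nc-f domain} if $\bar\Omega$ contains no $C^{3,\alpha}$ domain $E$, with outward normal $\nu_E$, such that $H_{\p E}\equiv f(x,\nu_E)$ or $H_{\p E}\equiv-f(x,-\nu_E)$. In these dimensions the result we prove reads as follows.

\begin{theorem}\label{thm:special}
Let $2\le n\le7$ and $\alpha\in(0,1)$. Let $F,\phi$ be of class $C^{1,\alpha}$ with $\p\phi/\p u\ge0$, and let $\Omega$ be a bounded $C^2$ Nc-f domain satisfying \eqref{eq:serrin}. Then for each $\psi\in C(\p\Omega)$ exactly one function in $C^{3,\alpha}(\Omega)\cap C(\bar\Omega)$ solves \eqref{eq:DP}.
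\end{theorem}

The version for all $n\ge2$ is Theorem \ref{thm:main}. These are \cite[Theorems 1.1 and 6.1]{Zh}, except that there $\phi$ must also be bounded or satisfy $\p\phi/\p u\ge\beta>0$. The Nc-f assumption cannot be dropped \cite[Section 5.2]{Zh}. The case of $F\equiv0$ and constant $\phi$ was studied earlier by Zhou \cite{Zh19} and Gao--Zhou \cite{GZ}. For the Jang equation with strict inequality in \eqref{eq:serrin}, the result comes from the work of Schoen--Yau \cite{SY} and Eichmair \cite{Eich}; see the survey \cite{AEM}.

To our knowledge the only previous proof of the general theorem is that of \cite{Zh}. It follows the blow-up scheme of Schoen--Yau and Eichmair, which is also the one used in recent work on the Jang equation such as \cite{HKLZ}. One adds a term $tu/\omega$, solves the new equation by Perron's method, and lets $t\to0$. The limit is analyzed with the compactness theory of almost minimizing boundaries in $N\times\R$ and a curvature estimate based on Allard's theorem. A further argument recovers the boundary values.

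Our proof consists of two steps.
\begin{enumerate}
\item We bound the height of every graph with zero boundary values whose mean curvature is $f+O(1/\omega)$. If $\max u>k+1$, one of the sets $\{t<u<t+1\}$, $t=1,\dots,k$, has volume at most $|\Omega|/k$. This volume controls the error terms in the two identities of Lemma \ref{lm:id}. As $k\to\infty$, the first identity gives an almost minimizing set in $N$, and the second says that its mean curvature is $f$.
\item We apply the continuity method. In \cite[Section 4]{Zh} this method is set aside because the boundary inequality is lost along the deformation. We deform only the part of the equation that is $O(1/\omega)$. Then $f$ never changes, so both \eqref{eq:serrin} and the Nc-f property persist. This freedom is enough to reach an equation solved by $u\equiv0$.
\end{enumerate}
The proof of Theorem \ref{thm:main} uses no regularity theorem of De Giorgi or Allard type for minimal boundaries. Such a theorem enters only in Remark \ref{rk:low}, to pass to the low-dimensional wording of the Nc-f property.

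Several ingredients are borrowed. That terms of order $1/\omega$ leave the hypotheses untouched was noticed in \cite{Zh}, where it is used for the regularization and for barriers similar to ours in Section \ref{sec:main}. Calibrating with the normal of a graph is classical, see \cite[Appendix A]{Eich}, and we treat competitors that leave $\Omega$ as in \cite[Section 2]{Zh}. Passing to the limit in a first variation by Reshetnyak's theorem is the device of Luckhaus--Modica \cite{LM} for phase transitions. Bourni--Moore \cite{BM} obtained weak PMC boundaries as limits of level sets, starting from the regularized Jang equation. The gradient estimates use the methods of Korevaar \cite{Kor} and Serrin \cite{Ser}; we prove them in full. No result of \cite{Zh} is used.

The paper is arranged as follows. Section \ref{sec:pre} lists the textbook facts we need. Section \ref{sec:tall} analyzes tall graphs, and Section \ref{sec:cont} sets up the continuity method. Section \ref{sec:ncf} recalls the Nc-f property in all dimensions and derives the height estimate. The main theorem is proved in Section \ref{sec:main}, and the gradient estimates in Appendix \ref{sec:app}.

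\section{Preliminary}\label{sec:pre}

Throughout, $(N,g)$ is a smooth Riemannian manifold of dimension $n\ge2$, and $\Omega$ is a connected, relatively compact open set with nonempty $C^2$ boundary. We fix $\alpha\in(0,1)$, a $C^{1,\alpha}$ function $f$ on $TN$, and $p\in(n,\infty)$, so that $W^{2,p}(\Omega)$ embeds compactly in $C^1(\bar\Omega)$. H\"older conditions on noncompact sets are meant locally. For a function $u$ we write
\[
X=-\frac{Du}{\omega},\qquad \Theta=\frac1\omega,\qquad \nu=(X,\Theta),\qquad a^{ij}=g^{ij}-X^iX^j.
\]
Thus $\nu$ is the upward unit normal of the graph, whose mean curvature is
\[
H(u)=\dv X=-\Theta\,a^{ij}u_{ij}.
\]

A $C^{1,\alpha}$ function $h(x,z,\xi,r)$ of $x\in\bar\Omega$, $z\in\R$, $\xi\in T_xN$ with $|\xi|\le1$, and $r\in[0,1]$ is called \emph{admissible} if
\[
\p_zh\le0\qquad\text{and}\qquad h(x,z,\xi,0)=f(x,\xi).
\]
The equation in \eqref{eq:DP} is
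\begin{equation}\label{eq:h}
H(u)=h(x,u,\nu)
\end{equation}
with the admissible function $h=F-r\phi$. By the mean value theorem, a solution of \eqref{eq:h} satisfies
\begin{equation}\label{eq:B}
|H(u)-f(x,X)|\le B\,\Theta,
\end{equation}
where $B$ is a bound for $|\p_rh|$ with $z$ in the range of $u$. If $u$ satisfies \eqref{eq:B}, then so does $-u$, with $f$ replaced by $\tilde f(x,\xi)=-f(x,-\xi)$.

\subsection{Perimeters}
We write $|E|$, $P(E)$, $\p^*E$ and $\nu_E$ for the volume, the perimeter in $N$, the reduced boundary and the outward normal of a Caccioppoli set $E$. The boundary $\p E$ is the support of the perimeter measure. Its regular part $\reg(\p E)$ consists of the points near which $\p E$ is a $C^{1,\beta}$ graph for some $\beta>0$. A relatively compact set $E$ of finite perimeter is a \emph{$\Lambda$-perimeter minimizer} in an open set $W$ if
\[
P(E)\le P(G)+\Lambda|E\triangle G|\qquad\text{whenever }E\triangle G\subset\subset W.
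\]
We use compactness and lower semicontinuity in $BV$, the Gauss--Green formula, and the inequality $P(G\cap G')+P(G\cup G')\le P(G)+P(G')$; see \cite{AFP,Mag}. To apply the next two theorems we embed a neighborhood of $\bar\Omega$ isometrically in some $\R^m$.

\begin{theorem}[Reshetnyak, {\cite[Theorem 2.39]{AFP}}]\label{thm:resh}
Let $\mu_k,\mu$ be finite measures on $\R^m$, and let $e_k,e$ be Borel maps from $\R^m$ to a Euclidean unit sphere. Suppose that $e_k\mu_k\to e\mu$ weakly and $\mu_k(\R^m)\to\mu(\R^m)$. Then $\int\Phi(x,e_k)\,d\mu_k\to\int\Phi(x,e)\,d\mu$ for every bounded continuous $\Phi$.
\end{theorem}

\begin{theorem}[Monotonicity, {\cite[\S17]{Sim}}]\label{thm:mono}
Let $\Sigma$ be a properly embedded $n$-dimensional $C^2$ submanifold without boundary of an open Euclidean ball of radius $\rho$. If $\Sigma$ contains the center and its mean curvature vector has length at most $L$, then $\Hm^n(\Sigma)\ge c(n,\rho,L)>0$.
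\end{theorem}

\subsection{Elliptic equations}
Once the gradient is bounded, our equations are uniformly elliptic. The following standard facts then apply, through coordinate charts.

\begin{theorem}\label{thm:ell}
\begin{enumerate}
\item If $A^{ij}$ is continuous and positive definite on $\bar\Omega$, then $v\mapsto A^{ij}v_{ij}$ is an isomorphism from $W^{2,p}\cap W^{1,p}_0(\Omega)$ onto $L^p(\Omega)$.
\item If $u\in W^{2,p}(\Omega)$ equals $\psi\in C^2(\bar\Omega)$ on $\p\Omega$, then $\|u\|_{W^{2,p}}$ is bounded in terms of $\Omega$, $p$ and bounds for $\|u\|_{C^1}$, $\|H(u)\|_{L^\infty}$ and $\|\psi\|_{C^2}$.
\item A $C^{1,\beta}$ weak solution of an elliptic equation $\dv\mathbf A(x,u,Du)=\mathbf B(x,u,Du)$, with $\mathbf A$ smooth and $\mathbf B\in C^{1,\alpha}$, is of class $C^{3,\alpha}$. Local $C^1$ bounds for such solutions give local $C^{3,\alpha}$ bounds.
\end{enumerate}
\end{theorem}

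Item (1) is \cite[Theorem 9.15]{GT}. Item (2) is the Ladyzhenskaya--Ural'tseva H\"older estimate for $Du$ (\cite[Section 13.1]{GT}; see also \cite{GG}), followed by the $L^p$ estimate \cite[Theorem 9.13]{GT}. Item (3) is the interior part of \cite[Section 13.1]{GT}, followed by Schauder theory \cite[Chapter 6 and Theorem 9.19]{GT}.

\begin{lem}\label{lm:comp}
Let $h$ be admissible and put $Qu=H(u)-h(x,u,\nu)$. Suppose $u,v\in C^2(\Omega)\cap C(\bar\Omega)$ and $Qu\le Qv$. Then $u-v\le\max_{\p\Omega}(u-v)_+$ in $\Omega$.
\end{lem}

\begin{proof}
Integrate the linearization of $Q$ along the segment from $v$ to $u$. For $w=u-v$ this gives $-A^{ij}w_{ij}+b^iw_i+cw\le0$, with coefficients continuous in $\Omega$, $A^{ij}$ positive definite and $c\ge0$. By Hopf's maximum principle, $w$ has no positive interior maximum unless it is constant.
\end{proof}

\section{Graphs of large height}\label{sec:tall}

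In this section we show that arbitrarily tall graphs satisfying \eqref{eq:B} produce a set whose boundary has weak mean curvature $f$. Condition \eqref{eq:serrin} plays no role here.

\begin{theorem}\label{thm:tall}
Let $u_k\in W^{2,p}(\Omega)\cap C^2(\Omega)$ vanish on $\p\Omega$ and satisfy \eqref{eq:B} with a fixed $B$. Suppose $\max u_k\to\infty$. Then there is a set $E\subset\Omega$ with $|E|>0$ which is a $\Lambda$-perimeter minimizer in $N$ for some $\Lambda>0$, and which satisfies
\begin{equation}\label{eq:weak}
\int_{\p^*E}\big(\dv Y-\la D_{\nu_E}Y,\nu_E\ra-f(x,\nu_E)\la Y,\nu_E\ra\big)\,d\Hm^{n-1}=0
\end{equation}
for every smooth vector field $Y$ on $N$.
\end{theorem}

\subsection{Two identities}
\begin{lem}\label{lm:id}
Let $u\in C^2(\Omega)\cap C(\bar\Omega)$ vanish on $\p\Omega$, and let $\zeta$ be a smooth nondecreasing function vanishing on $(-\infty,1]$. Put $d\mu=\zeta'(u)\,\omega\,dvol$. Then, for every smooth vector field $Y$ on $N$,
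\begin{gather}
\mu(\Omega)=\int_\Omega H(u)\,\zeta(u)+\int_\Omega\zeta'(u)\,\Theta,\label{eq:id1}\\
\int_\Omega\big(\dv Y-\la D_XY,X\ra-H(u)\la Y,X\ra\big)\,d\mu=\int_\Omega\zeta''(u)\la Y,X\ra.\label{eq:id2}
\end{gather}
\end{lem}

\begin{proof}
The functions $\zeta(u)$ and $\zeta'(u)$ have compact support in $\Omega$. Since $\la X,Du\ra=\Theta-\omega$, the equality $\int\dv(\zeta(u)X)=0$ is \eqref{eq:id1}.

Next put $V=\omega Y+\la Y,Du\ra X$. We have $Y(\omega)=-D^2u(X,Y)$ and $X\la Y,Du\ra=D^2u(X,Y)-\omega\la D_XY,X\ra$. Hence
\[
\dv V=\omega\big(\dv Y-\la D_XY,X\ra-H(u)\la Y,X\ra\big).
\]
Also $\la V,Du\ra=\Theta\la Y,Du\ra=-\la Y,X\ra$. So the equality $\int\dv(\zeta'(u)V)=0$ is \eqref{eq:id2}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:tall}}
\begin{proof}
Write $H_k=H(u_k)$; these functions are uniformly bounded by \eqref{eq:B}. As $\p\Omega$ is $C^2$, there is a compactly supported $C^1$ vector field $Z$ on $N$ with $|Z|\le1$ and $Z=\gamma$ on $\p\Omega$. Let $\Lambda$ be a common bound for $|\dv Z|$ and all $|H_k|$.

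\emph{Step 1: the set $E$.} We may assume $\max u_k>k+1$. Choose $t_k\in\{1,\dots,k\}$ such that
\[
S_k=\{t_k<u_k<t_k+1\}\qquad\text{satisfies}\qquad|S_k|\le|\Omega|/k.
\]
Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on $[1,\infty)$ and $\zeta'\ge1$ on $[\frac14,\frac34]$. We use Lemma \ref{lm:id} with $\zeta_k=\zeta(\cdot-t_k)$, and set
\[
v_k=\zeta_k(u_k),\qquad d\mu_k=\zeta_k'(u_k)\,\omega_k\,dvol,
\]
both extended by zero outside $\Omega$. The choice of $t_k$ gives
\begin{equation}\label{eq:small}
\int_\Omega\big(\zeta_k'(u_k)+|\zeta_k''(u_k)|\big)\le C|S_k|\to0.
\end{equation}
So by \eqref{eq:id1},
\begin{equation}\label{eq:mass}
\int_N|Dv_k|\le\mu_k(\Omega)=\int_\Omega H_kv_k+o(1).
\end{equation}
Thus $v_k$ is bounded in $BV(N)$, and a subsequence converges in $L^1$. Outside $S_k$ the function $v_k$ takes only the values $0$ and $1$. The limit is therefore the characteristic function $\one_E$ of a set $E\subset\Omega$ of finite perimeter.

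\emph{Step 2: $E$ is a $\Lambda$-perimeter minimizer.} Let $G\subset\Omega$ have finite perimeter. Since $H_k=\dv X_k$ and $|X_k|\le1$, the Gauss--Green formula gives $\int_GH_k\le P(G)$. (It applies because $X_k$ is a limit of smooth fields in $W^{1,p}(\Omega)$, hence uniformly on $\bar\Omega$.) Therefore $\int H_kv_k\le P(G)+\Lambda\int|v_k-\one_G|$, and \eqref{eq:mass} yields
\begin{equation}\label{eq:chain}
P(E)\le\liminf\mu_k(\Omega)\le\limsup\mu_k(\Omega)\le P(G)+\Lambda|E\triangle G|.
\end{equation}
Now let $G\subset\subset N$ be any set of finite perimeter. Then
\[
P(\Omega)=\int_\Omega\dv Z\le P(G\cup\Omega)+\Lambda|G\setminus\Omega|,
\]
and so $P(G\cap\Omega)\le P(G)+\Lambda|G\setminus\Omega|$. Applying \eqref{eq:chain} to $G\cap\Omega$, we get $P(E)\le P(G)+\Lambda|E\triangle G|$.

\emph{Step 3: $|E|>0$.} Taking $G=E$ in \eqref{eq:chain} gives
\begin{equation}\label{eq:strict}
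\mu_k(\Omega)\to P(E).
\end{equation}
The graph of $u_k$ has uniformly bounded mean curvature vector in $\R^m\times\R$, and its boundary lies at height $0$. It contains a point at height $t_k+\frac12$. As $\zeta'\ge1$ on $[\frac14,\frac34]$, the mass $\mu_k(\Omega)$ is at least the area of the graph in the ball of radius $\frac14$ about that point. By Theorem \ref{thm:mono}, $\mu_k(\Omega)\ge c>0$. Hence $P(E)>0$, and so $|E|>0$.

\emph{Step 4: the mean curvature.} Let
\[
\Phi(x,\xi)=\dv Y-\la D_\xi Y,\xi\ra-f(x,\xi)\la Y,\xi\ra\qquad(x\in\bar\Omega,\ |\xi|\le1).
\]
By \eqref{eq:B} and \eqref{eq:small}, $\int|H_k-f(x,X_k)|\,d\mu_k\le B\int\zeta_k'(u_k)\to0$. So \eqref{eq:id2} and \eqref{eq:small} show that $\int\Phi(x,X_k)\,d\mu_k\to0$. On the other hand, $v_k\to\one_E$ and \eqref{eq:small} give the weak convergence
\[
\nu_k\,\mu_k=\big(-Dv_k,\ \zeta_k'(u_k)\big)\,dvol\ \longrightarrow\ (\nu_E,0)\,\Hm^{n-1}|_{\p^*E}.
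\]
By \eqref{eq:strict}, Theorem \ref{thm:resh} applies to a bounded continuous extension of $\Phi$. It gives $\int_{\p^*E}\Phi(x,\nu_E)\,d\Hm^{n-1}=0$, which is \eqref{eq:weak}.
\end{proof}

\section{A family of Dirichlet problems}\label{sec:cont}

In this section we reduce existence to a height bound. Let $h_s$, $s\in[0,1]$, be admissible functions for the same $f$, jointly $C^{1,\alpha}$ in $s$ and the other variables. For $\psi\in C^2(\bar\Omega)$ consider
\begin{equation}\label{eq:Ps}
u\in W^{2,p}(\Omega),\qquad H(u)=h_s(x,u,\nu)\ \text{ in }\Omega,\qquad u=s\psi\ \text{ on }\p\Omega.
\end{equation}
Solutions belong to $C^{3,\alpha}(\Omega)$ by Theorem \ref{thm:ell}(3). We work in $W^{2,p}$ because $\p\Omega$ is only $C^2$.

\begin{theorem}\label{thm:cont}
Assume \eqref{eq:serrin}. Suppose there is $c_0$ such that $|u|\le c_0$ for every $s\in[0,1]$ and every solution $u$ of \eqref{eq:Ps}. If \eqref{eq:Ps} is solvable for $s=0$, then it is solvable for $s=1$.
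\end{theorem}

\begin{proof}
We show that the set of $s$ for which \eqref{eq:Ps} is solvable is closed and open in $[0,1]$.

All solutions satisfy \eqref{eq:B} with one constant $B$. By Theorems \ref{thm:bdry} and \ref{thm:grad}(2) they are bounded in $C^1(\bar\Omega)$, and then in $W^{2,p}(\Omega)$ by Theorem \ref{thm:ell}(2). Any sequence of solutions thus has a subsequence converging weakly in $W^{2,p}$ and strongly in $C^1(\bar\Omega)$. This proves closedness.

For openness, write $u=s\psi+v$ with $v\in\mathcal B=W^{2,p}\cap W^{1,p}_0(\Omega)$. The map $(s,v)\mapsto H(u)-h_s(x,u,\nu)\in L^p(\Omega)$ is $C^1$. At a solution, its derivative in $v$ is
\[
Lw=-\Theta a^{ij}w_{ij}+b^iw_i+cw,
\]
where $b^i\in L^p(\Omega)\cap C(\Omega)$, and $c=-\p_zh_s\ge0$ is bounded. The first term is an isomorphism $\mathcal B\to L^p$ by Theorem \ref{thm:ell}(1). The other terms are compact, since $\mathcal B$ embeds compactly in $C^1(\bar\Omega)$. By the strong maximum principle \cite[Theorem 9.6]{GT}, $L$ is injective. So $L$ is invertible, and the implicit function theorem applies.
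\end{proof}

\section{The Nc-f property}\label{sec:ncf}

In this section we recall Zhou's condition in all dimensions and turn it into a height estimate.

\begin{Def}[{\cite[Definition 5.1]{Zh}}]\label{def:ncf}
The domain $\Omega$ is Nc-f if no Caccioppoli set $E\subset\bar\Omega$ of positive volume has both of the following properties.
\begin{enumerate}
\item Each point of $\p E$ has a neighborhood in which $E$ is a $\Lambda$-perimeter minimizer for some $\Lambda>0$.
\item $\reg(\p E)$ is an embedded $C^{2,\alpha}$ hypersurface, oriented by $\nu_E$, whose mean curvature is everywhere $f(x,\nu_E)$ or everywhere $\tilde f(x,\nu_E)$.
\end{enumerate}
\end{Def}

\begin{Rem}\label{rk:low}
For $n\le7$, property (1) implies $\p E=\reg(\p E)$; see \cite[Theorem 28.1]{Mag} and, for manifolds, \cite[Appendix A]{Eich}. By (2) and Theorem \ref{thm:ell}(3), the components of $E$ are then $C^{3,\alpha}$ domains. So a domain that is Nc-f in the sense of the introduction satisfies Definition \ref{def:ncf}, and Theorem \ref{thm:special} is a case of Theorem \ref{thm:main}.
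\end{Rem}

\begin{theorem}\label{thm:height}
Let $\Omega$ be Nc-f and $B\ge0$. There is a constant $c_0$ such that $|u|\le c_0$ for every $u\in W^{2,p}(\Omega)\cap C^2(\Omega)$ which vanishes on $\p\Omega$ and satisfies \eqref{eq:B}.
\end{theorem}

\begin{proof}
Suppose not. Definition \ref{def:ncf} is symmetric in $f$ and $\tilde f$. After replacing $(u,f)$ by $(-u,\tilde f)$ if necessary, we thus have such functions $u_k$ with $\max u_k\to\infty$. The set $E$ given by Theorem \ref{thm:tall} has property (1).

Near a point of $\reg(\p E)$, the set $E$ is in suitable coordinates the subgraph of a $C^{1,\beta}$ function. Take $Y$ in \eqref{eq:weak} supported near this point and parallel to the last coordinate direction. Then \eqref{eq:weak} is the weak form of the equation $H_{\p E}=f(x,\nu_E)$ for that function. By Theorem \ref{thm:ell}(3) the function is $C^{3,\alpha}$, and the equation holds classically. So $E$ also has property (2), a contradiction.
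\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\alpha\in(0,1)$. Let $F(x,\xi,r)$ and $\phi(x,z,\xi,r)$ be $C^{1,\alpha}$ functions with $F(x,\xi,0)=f(x,\xi)$ and $\p_z\phi\ge0$. Let $\Omega$ be a bounded $C^2$ Nc-f domain satisfying \eqref{eq:serrin}. Then for each $\psi\in C(\p\Omega)$ exactly one $u\in C^{3,\alpha}(\Omega)\cap C(\bar\Omega)$ solves \eqref{eq:DP}. If $\psi\in C^2(\bar\Omega)$, then $u\in W^{2,p}(\Omega)$ for all $p<\infty$.
\end{theorem}

\begin{proof}
Put $h=F-r\phi$. Uniqueness follows from Lemma \ref{lm:comp}.

\emph{Step 1: the equation frozen at $z=0$.} Consider \eqref{eq:Ps} with zero boundary values and
\[
h_s(x,z,\xi,r)=h(x,0,\xi,r)-(1-s)\,r\,h(x,0,0,1).
\]
These functions are admissible. They do not depend on $z$, so all solutions satisfy \eqref{eq:B} with one constant $B$, and Theorem \ref{thm:height} bounds them uniformly. For $s=0$ the function $u\equiv0$, whose normal is $(0,1)$, is a solution. Theorem \ref{thm:cont} gives $w\in W^{2,p}(\Omega)$ with
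\[
H(w)=h(x,0,\nu_w)\ \text{ in }\Omega,\qquad w=0\ \text{ on }\p\Omega.
\]

\emph{Step 2: $\psi\in C^2(\bar\Omega)$.} Now consider \eqref{eq:Ps} with boundary values $s\psi$ and the admissible functions
\[
h_s(x,z,\xi,r)=h(x,sz,\xi,r).
\]
For $s=0$ it is solved by $w$. Let $c=\max|w|+\max|\psi|$. Since $w-c\le0\le w+c$ and $\p_zh\le0$,
\[
h_s(x,w+c,\nu_w)\le H(w)\le h_s(x,w-c,\nu_w).
\]
So $w+c$ is a supersolution and $w-c$ is a subsolution for every $s$. By Lemma \ref{lm:comp} all solutions lie between them. Theorem \ref{thm:cont} gives a solution of \eqref{eq:DP} in $W^{2,p}(\Omega)\cap C^{3,\alpha}(\Omega)$, and $p>n$ was arbitrary.

\emph{Step 3: $\psi\in C(\p\Omega)$.} Choose $\psi_j\in C^2(\bar\Omega)$ converging to $\psi$ uniformly on $\p\Omega$, and let $u_j$ be the corresponding solutions. Lemma \ref{lm:comp} gives $|u_i-u_j|\le\max_{\p\Omega}|\psi_i-\psi_j|$. Hence $u_j$ converges uniformly to some $u\in C(\bar\Omega)$ with $u=\psi$ on $\p\Omega$. By Theorems \ref{thm:grad}(1) and \ref{thm:ell}(3), the $u_j$ are locally bounded in $C^{3,\alpha}$. So $u\in C^{3,\alpha}(\Omega)$, and $u$ solves \eqref{eq:DP}.
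\end{proof}

\begin{Rem}
Take $F=f(x)$, $\phi=0$ and $\psi=0$. Since $u\in C^1(\bar\Omega)$, the field $X=-Du/\omega$ satisfies $\dv X=f$ and $\sup_\Omega|X|<1$. A field with these properties is what \cite[Section 7]{Zh} constructs for the PMC Plateau problem. Here the strict inequality needs no further argument.
\end{Rem}

\appendix
\section{Gradient estimates for mean curvature equations}\label{sec:app}

In this appendix we prove the two gradient estimates used above. Both are known in substance. The first uses Korevaar's test function \cite{Kor}; compare \cite{Spr} and \cite[Section 2]{Eich}.

\begin{theorem}\label{thm:grad}
Let $h$ be admissible, and let $u\in C^3(\Omega)\cap C^1(\bar\Omega)$ solve \eqref{eq:h} with $|u|\le c_0$. Then
\begin{enumerate}
\item $\sup_{\Omega'}|Du|\le C(\Omega')$ for each $\Omega'\subset\subset\Omega$;
\item $\max_{\bar\Omega}|Du|\le C(1+\max_{\p\Omega}|Du|)$.
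\end{enumerate}
Apart from $\Omega'$, the constants depend only on $(\Omega,g)$, $c_0$ and a bound for the $C^1$ norm of $h$ on $\{|z|\le c_0\}$.
\end{theorem}

\begin{proof}
Let $\nabla$, $\Delta$ and $A$ be the gradient, the Laplacian and the second fundamental form of the graph. The tangential part of the parallel field $\p_z$ is $T=(-\Theta X,1-\Theta^2)$. As $\Theta=\la\nu,\p_z\ra$ and $A$ is symmetric, the covariant derivative of $\nu$ along $T$ is $\nabla\Theta$. Differentiating \eqref{eq:h} along $T$ and using $\p_zh\le0$, we get $T(H)\le C(\Theta+|\nabla\Theta|)$. The Jacobi equation for vertical translations \cite[(2.18)]{SY} then gives
\begin{equation}\label{eq:jac}
\Delta\Theta=T(H)-\big(|A|^2+\Ric(X,X)\big)\Theta\le C(\Theta+|\nabla\Theta|).
\end{equation}

Fix $\chi\in C^2(\bar\Omega)$, on which constants may now depend. Put $q=u+\chi$ and $\eta=e^{Kq}-1$ with $K\ge1$. The function $q$ is the restriction of $z+\chi(x)$ to a hypersurface of bounded mean curvature, so $|\nabla q|+|\Delta q|\le C$.

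Suppose $\eta\omega$ attains a positive maximum $\lambda$ at an interior point. Then $\eta-\lambda\Theta\le0$, with equality at that point. There we have $\nabla\eta=\lambda\nabla\Theta$ and, by \eqref{eq:jac}, $\Delta\eta\le\lambda\Delta\Theta\le C(\eta+|\nabla\eta|)$. Dividing by $e^{Kq}$ gives
\[
K^2|\nabla q|^2+K\Delta q\le C(1+K|\nabla q|).
\]
Hence $K|\nabla q|^2\le C_1$, with $C_1\ge1$ independent of $K$. Choose $K=4C_1$. At the maximum point,
\[
\tfrac12\ge|\nabla q|\ge T(q)=1-\Theta^2-\Theta\la X,D\chi\ra\ge1-(1+|D\chi|)\Theta,
\]
so $\omega\le2(1+|D\chi|)$ there. In all cases, therefore,
\[
\eta\omega\le\max\{C,\ \max_{\p\Omega}\eta\omega\}\qquad\text{on }\bar\Omega.
\]
For (1), take $\chi=c_0+1$ on $\Omega'$ and $\chi=-c_0$ on $\p\Omega$, so that $\eta\ge1$ on $\Omega'$ and $\eta\le0$ on $\p\Omega$. For (2), take $\chi\equiv c_0+1$.
\end{proof}

The second estimate uses Serrin's logarithmic barrier \cite{Ser}; compare \cite[Section 14.3]{GT}, \cite{Mar} and \cite[Appendix A]{Zh}.

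\begin{theorem}\label{thm:bdry}
Assume \eqref{eq:serrin}. Let $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ satisfy \eqref{eq:B} and $|u|\le c_0$, and let $u=\psi$ on $\p\Omega$ with $\|\psi\|_{C^2(\bar\Omega)}\le c_1$. Then $\max_{\p\Omega}|Du|\le C(\Omega,f,B,c_0,c_1)$.
\end{theorem}

\begin{proof}
The distance $d$ to $\p\Omega$ is $C^2$ on a collar $\{d\le d_0\}\subset\bar\Omega$. On $\p\Omega$ we have $-Dd=\gamma$ and $-\Delta_Nd=H_{\p\Omega}$. Along the normal geodesics, $f(x,-Dd)$ has bounded derivative. So does $\Delta_Nd$, whose derivative is $-|D^2d|^2-\Ric(Dd,Dd)$ by the Riccati equation. Hence \eqref{eq:serrin} gives
\begin{equation}\label{eq:collar}
f(x,-Dd)\le-\Delta_Nd+Cd\qquad\text{on }\{d\le d_0\}.
\end{equation}

Let $K\ge1$, $\delta=\min\{d_0,1/(2K)\}$ and $0<\varepsilon\le\delta$. On $\Gamma=\{x\in\Omega:d<\delta\}$ put
\[
w=\psi+\sigma(d),\qquad\sigma(d)=K^{-1}\log(1+d/\varepsilon).
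\]
Then $\sigma'\ge1$, $d\,\sigma'\le1$ and $\sigma''=-K(\sigma')^2$. Below, $\omega$, $X$ and $a^{ij}$ refer to $w$, and $C$ is independent of $K$ and $\varepsilon$.

From $Dw=D\psi+\sigma'Dd$ we get $|\omega-\sigma'|\le C$ and $|X+Dd|\le C/\omega$. In particular $1/C\le\sigma'/\omega\le C$. Since $D^2d(Dd,\cdot)=0$, we also have $|D^2d(X,X)|\le C/\omega^2$. Finally $a^{ij}d_id_j\ge1/\omega^2$. With \eqref{eq:collar} these give
\begin{align*}
\omega H(w)&=-a^{ij}\big(\psi_{ij}+\sigma'd_{ij}+\sigma''d_id_j\big)\ge-\sigma'\Delta_Nd+K/C-C,\\
\omega f(x,X)&\le\sigma'f(x,-Dd)+C\le-\sigma'\Delta_Nd+C.
\end{align*}
Fix $K$ so large that $H(w)>f(x,X)+B/\omega$ in $\Gamma$. Then fix $\varepsilon$ so small that $\sigma(\delta)\ge c_0+c_1$, which ensures $u\le w$ on $\p\Gamma$.

At an interior maximum of $u-w$ we would have $Du=Dw$ and $H(u)\ge H(w)$, contradicting \eqref{eq:B}. So $u\le\psi+\sigma(d)$ in $\Gamma$. Condition \eqref{eq:serrin} is symmetric in $f$ and $\tilde f$, so the same argument applies to $(-u,-\psi,\tilde f)$, and we may use the same $K$ and $\varepsilon$ for both. Thus $|u-\psi|\le\sigma(d)$ in $\Gamma$, and $|Du|\le|D\psi|+\sigma'(0)$ on $\p\Omega$.
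\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AEM} L. Andersson, M. Eichmair and J. Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, Contemp. Math. 554 (2011), 13--45.

\bibitem{Ber} M. Bergner, \emph{The Dirichlet problem for graphs of prescribed anisotropic mean curvature in $\R^{n+1}$}, Analysis (Munich) 28 (2008), 149--166.

\bibitem{BM} T. Bourni and K. Moore, \emph{Null mean curvature flow and outermost MOTS}, arXiv:1503.04023.

\bibitem{Eich} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009), 551--584.

\bibitem{GZ} Q. Gao and H. Zhou, \emph{The area minimizing problem in conformal cones}, arXiv:2001.06207.

\bibitem{GG} M. Giaquinta and E. Giusti, \emph{Global $C^{1,\alpha}$-regularity for second order quasilinear elliptic equations in divergence form}, J. Reine Angew. Math. 351 (1984), 55--65.

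\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{The Dirichlet problem for the minimal surface equation in higher dimensions}, J. Reine Angew. Math. 229 (1968), 170--187.

\bibitem{Kor} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986), 81--89.

\bibitem{LM} S. Luckhaus and L. Modica, \emph{The Gibbs--Thompson relation within the gradient theory of phase transitions}, Arch. Rational Mech. Anal. 107 (1989), 71--83.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

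\bibitem{Mar} T. Marquardt, \emph{Remark on the anisotropic prescribed mean curvature equation on arbitrary domains}, Math. Z. 264 (2010), 507--511.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981), 231--260.

\bibitem{Ser} J. Serrin, \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A 264 (1969), 413--496.

\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{Spr} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. 3 (2007), 785--800.

\bibitem{Zh19} H. Zhou, \emph{Generalized solutions to the Dirichlet problem of translating mean curvature equations}, arXiv:1902.01512.

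\bibitem{Zh} H. Zhou, \emph{A blow-up method to prescribed mean curvature graphs with fixed boundaries}, arXiv:2208.07213.

\end{thebibliography}

\end{document}
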